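# Groups in Zariski-like structures from parallelograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kangas and Hyttinen that a Zariski-like structure with non-trivial pregeometry interprets a one-dimensional group. The proof specializes a $2\times2$ array and reads the group directly from the resulting parallelogram relation. It uses neither the group configuration theorem, nor canonical bases, nor indiscernible arrays. It needs only five of the nine axioms, and one of those only in its finite form.

## 1. Introduction

**Previous results.** Hrushovski and Zilber [HZ] proved that a non-locally modular Zariski geometry interprets a one-dimensional group, and then a field. They obtain the group from an infinite indiscernible array and the group configuration theorem. Zilber [Z, §4.1] obtains it from tangency of branches of curves and a group chunk theorem. Both arguments are first-order.

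Kangas [K] introduced Zariski-like structures, a non-elementary generalization with axioms (ZL1)–(ZL9). The main theorem of [K] (Theorem 4.22), published with Hyttinen in [HK], is the following.

> If $M$ is a Zariski-like structure with non-trivial pregeometry, then there is a Galois definable one-dimensional group in $(M^{eq})^{eq}$.

The only proof I know of is the one in [K, HK], on which the sequel [K2] builds. It has four stages:

1. An independence calculus with canonical bases is developed in $M^{eq}$.
2. A group configuration theorem is proved for quasiminimal classes.
3. An indiscernible array of a certain rank pattern is shown to contain a group configuration.
4. Such an array is produced by repeated Erdős–Rado extraction and the infinitary axioms (ZL8) and (ZL9).

**What is new.** We consider the set of *all* limits of $2\times2$ arrays, instead of one limit of an infinite array. The amalgamation axiom shows that this set is closed under gluing along rows and along columns. Gluing excludes degenerate limits, and it also gives the group law.

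Stage 1 is thereby replaced by one elementary lemma, stages 2 and 3 by one direct proposition, and stage 4 by a finite argument. The theorem also becomes stronger. We do not use (ZL4), (ZL5), (ZL6), (ZL8) or the infinite case of (ZL9), and the group lies in $M^{eq}$. The general group configuration theorem of [K] is bypassed and is not reproved.

**Borrowed ideas.** The array of curves through a fixed point, its degeneration, and the amalgamation over one column come from [HZ, §6] and [K, §4.3]. The use of germs goes back to Weil [W] and Hrushovski. Recovering a group from parallelograms is classical: see [A, Ch. II], and [HoK, CPS] for combinatorial versions. Section 6 uses the usual proof of Desargues' theorem and a standard localization argument (compare [K, Claim 4.13]). All these steps are proved below.

## 2. Setting and statement

As in [K], $M$ is the monster model of a quasiminimal class in the sense of [B+]. Thus $M$ is uncountable and carries an automorphism-invariant pregeometry $\operatorname{cl}$ in which countable sets have countable closure. A *model* is an infinite-dimensional closed subset of cardinality less than $|M|$. The pregeometry is *non-trivial* if $\operatorname{cl}(X)\ne\bigcup_{x\in X}\operatorname{cl}(x)$ for some nonempty $X$.

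We quote one result, the basic homogeneity property of $M$. It follows from [Ki, Theorem 3.3], whose excellence hypothesis holds by [B+].

**(H)** If $X,I,J\subseteq M$ are countable, and each of $I,J$ is independent over $X$, then every bijection $I\to J$ extends to an automorphism of $M$ fixing $\operatorname{cl}(X)$ pointwise.

Tuples are finite, as are the sets $A,B,C,D$. We write $u\equiv_B v$ if $u$ and $v$ are conjugate by an automorphism fixing $B$ pointwise. We write $u\downarrow_B v$ if $\dim(u/Bv)=\dim(u/B)$. "Galois definable over $B$" means $B$-invariant. On tuples from $M$, the $U$-rank, bounded closure and independence of [K] are $\dim$, $\operatorname{cl}$ and $\downarrow$, and we state the axioms in these terms.

### The axioms

Certain subsets of the powers $M^n$ are designated *irreducible*.

**(ZL1)** Irreducible sets are invariant under automorphisms.

**(ZL2)** Every tuple is a generic point, that is, a point of maximal dimension, of some irreducible set.

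**(ZL3)** Any two generic points of an irreducible set are conjugate.

A *specialization* is a map between subsets of $M$ that preserves membership of tuples in irreducible sets. We write $u\to v$ if $u_i\mapsto v_i$ is such a map. Its *rank* is $\dim u-\dim v$. Two classes of specializations are defined recursively, with the order of coordinates immaterial.

- A specialization $u\to u'$ is *strongly regular* if $u\equiv u'$, or if $u$ is a single element outside $\operatorname{cl}(\emptyset)$. So is a specialization $uv\to u'v'$ for which $u\downarrow v$ and both $u\to u'$ and $v\to v'$ are strongly regular.
- Strongly regular specializations are *strongly good*. So is a specialization $uvw\to u'v'w'$ for which $uv\to u'v'$ is strongly good, $u\equiv u'$ and $w\in\operatorname{cl}(u)$.

**(ZL7)** Let $u\to u'$ be strongly good of rank at most $1$. If $uv\to u'v'$ and $uw\to u'w'$, then there is $v^*\equiv_u v$ with $v^*\downarrow_u w$ and $uv^*w\to u'v'w'$.

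**(DT)** If $u\to v$, $u_i\ne u_j$ and $v_i=v_j$, then there is $w$ with $u\to w\to v$, $w_i=w_j$ and $\dim w\ge\dim u-1$.

The dimension theorem (DT) is the case of (ZL9) in which $\kappa$ is finite and $S=\{\kappa\}$.

Write $u\to_B v$ for $Bu\to Bv$. Axioms (ZL1)–(ZL3) immediately give the following.

**(S1)** The relation $\to_B$ is transitive and passes to subtuples. If $u\equiv_B v$, then $u\to_B v$.

**(S2)** If $u\to_B v$, then $u\equiv_B v$ or $\dim(v/B)<\dim(u/B)$. In particular, if $u\to_B w\to_B v$ and $u\equiv_B v$, then $w\equiv_B v$.

### The theorem

**Theorem.** *Suppose $M$ satisfies (ZL1)–(ZL3), (ZL7) and (DT), and its pregeometry is non-trivial. Then there are a finite set $B$, a $B$-invariant set $P\subseteq M^n$ and a $B$-invariant equivalence relation $E$ on $P^2$, with classes written $[x,y]$, such that:*

1. *$G=P^2/E$ is a group, with a $B$-invariant operation satisfying $[x,y][y,z]=[x,z]$;*
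2. *for every model $N\supseteq B$, each element of $G$ has the form $[z,w]$ with $z\in N$ and $\dim(w/N)\le1$;*
3. *$|G|=|M|$.*

By (2), every element of $G$ is definable over $N$ from a tuple of dimension at most $1$, so it has $U$-rank at most $1$. By (3), $G$ is unbounded, so some element has positive rank. Hence $G$ is one-dimensional.

As usual, the parameters can be absorbed into the sort. The conjugates of the pairs $(Bu,Bv)$ with $uEv$, together with equality, form an $\emptyset$-invariant equivalence relation. Including it among the relations defining $M^{eq}$ gives $G\subseteq M^{eq}\subseteq(M^{eq})^{eq}$. So the theorem contains that of [K].

## 3. Free copies

We need an elementary version of strong types. Write $u\approx_B v$ if $u\equiv_{BC}v$ for every finite $C$ with $C\downarrow_B uv$. This implies $u\equiv_B v$, and the definition is invariant under automorphisms.

**Lemma 1.**

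(a) *$\approx_B$ is an equivalence relation. It is preserved on passing to corresponding subtuples and on shrinking $B$.*

(b) *For all $u$ and $D$ there is $v\approx_B u$ with $v\downarrow_B D$.*

(c) *If $u\approx_B v$, $u\downarrow_B D$ and $v\downarrow_B D$, then $u\equiv_{BD}v$.*

(d) *Any two $B$-independent sequences of the same finite length from one $\approx_B$-class are conjugate over $B$.*

*Proof.* Let $I$ be any countably infinite set independent over $Buv$. Every finite $C\subseteq\operatorname{cl}(BI)$ satisfies $C\downarrow_B uv$. Conversely, if $C\downarrow_B uv$, then (H) moves a basis of $C$ over $B$ into $I$ while fixing $Buv$. Therefore
$$u\approx_B v\iff u\equiv_C v\ \text{ for every finite }C\subseteq\operatorname{cl}(BI).\tag{1}$$
Taking one $I$ independent over $B$ and all the tuples concerned gives (a).

For (b), take $I$ independent over $Bu$. By (H), some automorphism fixing $\operatorname{cl}(BI)$ sends a basis of $u$ over $B$ to a set independent over $BDuI$. The image $v$ of $u$ satisfies $v\downarrow_B D$. The set $I$ is independent over $Buv$, so $v\approx_B u$ by (1).

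For (c), choose $w\approx_B u$ with $w\downarrow_B Duv$. Then $D\downarrow_B uw$ and $D\downarrow_B vw$, so $u\equiv_{BD}w\equiv_{BD}v$.

For (d), choose a third such sequence, independent over both. Pass from either sequence to the third by replacing one term at a time, using (c). ∎

Call $v$ a *free copy* of $u$ over $B$ if $v\approx_B u$ and $v\downarrow_B u$. By Lemma 1, free copies exist and are unique up to conjugacy over $Bu$. The next lemma replaces (ZL8).

**Lemma 2.** *If $v$ is a free copy of $u$ over $B$, then $uv\to_B uu$.*

*Proof.* Apply (ZL7) over the identity map of $Bv$ to two copies of the identity map of $Bvu$. We obtain $u^*\equiv_{Bv}u$ with $u^*\downarrow_{Bv}u$ and $uu^*\to_B uu$. The first condition gives $u^*\approx_B v$ and $u^*\downarrow_B v$. The second then gives $u^*\downarrow_B u$. By Lemma 1(c), $u^*\equiv_{Bu}v$, and (S1) finishes the proof. ∎

## 4. Parallelograms give a group

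Fix finite sets $A\subseteq B$. In this section dimension and independence are over $A$, and $\langle X\rangle=\operatorname{cl}(AX)$.

Let $P\subseteq M^n$ be a $B$-invariant set of tuples of dimension $1$, not all in $\operatorname{cl}(B)$. By (H), for every $c\in M\setminus\operatorname{cl}(B)$ there is $x\in P$ with $\langle x\rangle=\langle c\rangle$. So $P$ contains $|M|$ independent elements, and every model containing $B$ contains infinitely many independent elements of $P$.

Write $(x,y;z,w)$ for the matrix with rows $(x,y)$ and $(z,w)$. A *parallelogram law* on $P$ is a $B$-invariant set $Q$ of $2\times2$ matrices over $P$ with the following properties.

- **(P1)** Each matrix in $Q$ has dimension $3$, and any three of its entries are independent.
- **(P2)** $Q$ is closed under exchanging the rows and under exchanging the columns.
- **(P3)** For independent $x,y,z\in P$ there is $w$ with $(x,y;z,w)\in Q$.
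- **(P4)** If two matrices in $Q$ have a common column and together have dimension $4$, then their other two columns form a matrix in $Q$. The same holds for rows.

The element $w$ in (P3) need not be unique.

**Proposition 3.** *If $P$ carries a parallelogram law, then the conclusion of the Theorem holds.*

*Proof.* Call $R\subseteq P^2$ a *correspondence* if there is a finite $C$ such that $\langle Cz\rangle=\langle Cw\rangle$ for all $(z,w)\in R$. Two correspondences have the same *germ* if, for some finite $C$, they contain the same pairs $(z,w)$ with $z\notin\langle C\rangle$.

Compose correspondences as relations, from left to right. If $C$ is large enough and $(z,w)\in R$, then $z\notin\langle C\rangle$ implies $w\notin\langle C\rangle$. So composition is well defined on germs. The germs form a semigroup, on which $\operatorname{Aut}(M/B)$ acts by automorphisms.

*Step 1: independent pairs.* For independent $x,y\in P$, let $[x,y]$ be the germ of
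$$\{(z,w):(x,y;z,w)\in Q\},$$
which is a correspondence by (P1). We claim that
$$[x,y][y,z]=[x,z]\quad\text{for independent }x,y,z,\tag{2}$$
$$[x,y]=[z,w]\quad\text{for }(x,y;z,w)\in Q.\tag{3}$$

In both cases let $x'\in P$ lie outside $\langle xyz\rangle$. For (2), there is $y'$ with $(x,y;x',y')\in Q$ by (P3). For every such $y'$, the column case of (P4) gives
$$(y,z;y',z')\in Q\iff(x,z;x',z')\in Q.$$
For (3), the row case of (P4) gives $(x,y;x',y')\in Q\iff(z,w;x',y')\in Q$.

*Step 2: arbitrary pairs.* For any $x,y\in P$, put $[x,y]=[x,u][u,y]$, where $u\in P$ lies outside $\langle xy\rangle$. If $u,v$ are independent over $xy$, then (2) gives
$$[x,u][u,y]=[x,v][v,u][u,y]=[x,v][v,y].$$
Any two choices of $u$ can be compared with a common $v$, so $[x,y]$ is well defined. By (2), it agrees with the earlier definition on independent pairs.

Now (2) holds for all $x,y,z\in P$. Indeed, for $u,v$ independent over $xyz$,
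$$[x,y][y,z]=[x,u][u,y][y,v][v,z]=[x,u][u,v][v,z]=[x,v][v,z]=[x,z].$$

*Step 3: moving an endpoint.* We claim that
$$\text{if }z\in P,\ z\notin\langle xy\rangle,\text{ then }[x,y]=[z,w]=[w',z]\text{ for some }w,w'\in P.\tag{4}$$
Take $u\in P$ outside $\langle xyz\rangle$, and take $v$ with $(x,u;z,v)\in Q$. Since $z\notin\langle xyu\rangle$, also $v\notin\langle xyu\rangle$. So there is $w$ with $(u,y;v,w)\in Q$. By (3),
$$[x,y]=[x,u][u,y]=[z,v][v,w]=[z,w].$$
For $w'$, choose in the same way $(u,y;v',z)\in Q$ and then $(x,u;w',v')\in Q$.

*Step 4: the group.* Let $G=\{[x,y]:x,y\in P\}$. Given $g,h\in G$, use (4) with a common $z$ to write $g=[z,w]=[w',z]$ and $h=[z,v]=[v',z]$. Then
$$gh=[w',v],\qquad g\,[w,v]=h,\qquad[v',w']\,g=h.$$
So $G$ is a nonempty semigroup with left and right division, hence a group. Each $\sigma\in\operatorname{Aut}(M/B)$ sends $[x,y]$ to $[\sigma x,\sigma y]$. Therefore both the operation and the relation $E$ of defining the same germ are $B$-invariant. This proves assertion 1 of the Theorem. Assertion 2 follows from (4) by choosing $z\in N$.

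Finally, suppose $x,y,x',y'$ are independent and $[x,y]=[x',y']$. Then the two correspondences share a pair $(z,w)$ with $z\notin\langle xyx'y'\rangle$. Hence $w\in\langle xyz\rangle\cap\langle x'y'z\rangle=\langle z\rangle$, contrary to (P1). Since $P$ has $|M|$ independent elements, $|G|=|M|$. ∎

It remains to find a parallelogram law. We distinguish two cases, according to whether there is a two-parameter family of plane curves in the following sense.

**(N)** There are $D\subseteq C$, elements $a,b\in M$ with $\dim(ab/C)=1$, and a free copy $\alpha\beta$ of $ab$ over $C$, such that $\dim(ab\alpha\beta/D)=4$.

## 5. A parallelogram law when (N) holds

Choose $D\subseteq C$ maximal subject to $\dim(ab\alpha\beta/D)=4$. Then $C\subseteq\operatorname{cl}(Dab\alpha\beta)$, since any element of $C$ outside this closure could be added to $D$. Let $e$ enumerate $C$, and put $A=D\alpha\beta$. Additivity gives $\dim(e/D)=4-2=2$ and then $\dim(e/A)=3-2=1$.

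If $a\in\operatorname{cl}(e)$, then $a\approx_e\alpha$ forces $a=\alpha$, which is false. The same applies to $b$. So $a,b\notin\operatorname{cl}(e)$ and
$$\operatorname{cl}(ea)=\operatorname{cl}(eb).\tag{5}$$

For the rest of this section, dimension and independence are over $A$ unless stated otherwise, and $\langle X\rangle=\operatorname{cl}(AX)$. Since $ab\downarrow_e\alpha\beta$, we have $a,b\notin\langle e\rangle$. Thus each of $a,b,e$ has dimension $1$, any two are independent, and together they have dimension $2$.

Put $t=(a,b,e)$. For $x\equiv_A e$, put $\bar x=(\alpha,\beta,x)$. From $ab\equiv_e\alpha\beta$ and from Lemma 2, respectively, we get
$$t\equiv_\emptyset\bar x,\qquad t\to_A\bar e.\tag{6}$$

A *rectangle* is a $2\times2$ array $T$ of triples $t_{ij}=(a_i,b_j,e_{ij})\equiv_A t$ such that $a_1,a_2,b_1,b_2$ are independent and
$$t_{i1}\approx_{Aa_i}t_{i2},\qquad t_{1j}\approx_{Ab_j}t_{2j}\qquad(i,j=1,2).$$
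A rectangle has dimension $4$. In its $j$th column, $t_{2j}$ is a free copy of $t_{1j}$ over $Ab_j$. Hence all columns of all rectangles are conjugate over $A$.

A *limit* is a $2\times2$ matrix $X=(x_{ij})$ of $A$-conjugates of $e$ such that $T\to_A\bar X=(\bar x_{ij})$ for some rectangle $T$. This specialization sends $a_1\notin A$ to $\alpha\in A$, so by (S2)
$$\text{every limit has dimension at most }3.\tag{7}$$
The set of limits is $A$-invariant and is closed under exchanging rows and under exchanging columns. The roles of $a$ and $b$ are symmetric, so every argument about columns also applies to rows.

For orientation, think of $e_{ij}$ as the curve through $(\alpha,\beta)$ and $(a_i,b_j)$. The chord between these points has slope $(b_j-\beta)/(a_i-\alpha)$. In the limit, chords become tangents, and their slopes satisfy $x_{11}x_{22}=x_{12}x_{21}$.

**Lemma 4 (existence).** *There is a limit of dimension $3$.*

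*Proof.* Let $t_{11}=t$, and let $t_{21}$ be a free copy of $t_{11}$ over $Ab$. Let $(t_{12},t_{22})$ be a free copy of $(t_{11},t_{21})$ over $Aa_1a_2$. This is a rectangle $T$: the row conditions follow from Lemma 1(a), and the second column is conjugate to the first. Two applications of Lemma 2, followed by (6), give
$$T\to_A(t_{11},t_{11};t_{21},t_{21})\to_A(t,t;t,t)\to_A(\bar e,\bar e;\bar e,\bar e).$$

Apply (DT) to the composite, at the coordinates $a_1$ and $\alpha$ of $AT$. By (S2), the intermediate image of $A$ is conjugate to $A$, so an automorphism moves it back to $A$. We obtain an array $T'$ of triples $t'_{ij}=(a'_i,b'_j,x_{ij})$ with
$$T\to_A T'\to_A(\bar e,\bar e;\bar e,\bar e),\qquad a'_1=\alpha,\qquad\dim T'\ge3.$$
By (S2) over $A$, we have $x_{ij}\equiv_A e$. By (6) and (S2) over $\emptyset$, we have $t'_{ij}\equiv_\emptyset t$.

Suppose $a'_i=\alpha$ or $b'_j=\beta$. Then $t'_{ij}\in\langle x_{ij}\rangle$ by (5), so $t'_{ij}$ and $\bar e$ both have dimension $1$. By (S2), $t'_{ij}\equiv_A\bar e$, so both $a'_i=\alpha$ and $b'_j=\beta$.

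Starting from $a'_1=\alpha$, this gives $b'_1=b'_2=\beta$ and then $a'_2=\alpha$. Thus $(x_{ij})$ is a limit, and by (7) its dimension is exactly $3$. ∎

**Lemma 5 (gluing).** *If two limits have a common column with independent entries, then their other two columns form a limit. The same holds for rows.*

*Proof.* Write the limits in columns as $(X_1|X_2)$ and $(X_1|X_3)$. Since columns of rectangles are conjugate over $A$, we may take witnessing rectangles $(T_1|T_2)$ and $(T_1|T_3)$ with the same first column.

The specialization $AT_1\to A\bar X_1$ has rank $3-2=1$. We check that it is strongly good. As $x_{11},x_{21}$ are independent, (S2) gives $Ae_{11}e_{21}\equiv Ax_{11}x_{21}$. Since $\langle e_{11}e_{21}b_1\rangle=\langle a_1a_2b_1\rangle$ has dimension $3$, we have $b_1\notin\operatorname{cl}(Ae_{11}e_{21})$. So
$$Ae_{11}e_{21}b_1\to Ax_{11}x_{21}\beta$$
is strongly regular. For $i=1,2$, we have $b_1e_{i1}\equiv_\emptyset\beta x_{i1}$ by (6), and $a_i\in\operatorname{cl}(b_1e_{i1})$ by (5). So the specialization stays strongly good when we adjoin $a_1$ and then $a_2$.

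Now (ZL7) gives $T_3^*\equiv_{AT_1}T_3$ with $T_3^*\downarrow_{AT_1}T_2$ and
$$(T_2|T_3^*)\to_A(\bar X_2|\bar X_3).$$
The elements $a_1,a_2,b_2,b_3^*$ are independent, and $t_{i2}\approx_{Aa_i}t_{i1}\approx_{Aa_i}t^*_{i3}$. Hence $(T_2|T_3^*)$ is a rectangle, and $(X_2|X_3)$ is a limit. ∎

**Proposition 6.** *If (N) holds, there is a parallelogram law.*

*Proof.* We will twice use the following observation:
$$\text{in a limit of dimension 3, at most one pair of entries is dependent.}\tag{8}$$
Indeed, two dependent pairs would leave dimension at most $2$.

Fix a limit of dimension $3$. By (S2), an independent row or column of it is $A$-conjugate to the corresponding pair of the $e_{ij}$. Its two entries are therefore $\approx_A$-equivalent, by Lemma 1(a). By (8), this applies to at least three of the four rows and columns. So all four entries lie in one $\approx_A$-class $P$.

Let $B$ consist of $A$ and one tuple from $P$. Let $Q$ be the set of limits of dimension $3$ with entries in $P$. Then $P$ and $Q$ are $B$-invariant, and $P$ has an element outside $\operatorname{cl}(B)$ by Lemma 1(b). Property (P2) is clear.

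*Proof of (P1).* Let $(x,y;z,w)\in Q$. By (P2), it suffices to show that $w\in\langle xyz\rangle$. By (8), the row $(x,y)$ or the column $(x,z)$ is independent, and by symmetry we may assume that the row is.

Suppose $w\notin\langle xyz\rangle$, and let $w'$ be a free copy of $w$ over $Axyz$. Then $(x,y;z,w')$ is a limit, so by gluing $(z,w;z,w')$ is a limit. Here $z,w,w'$ are independent elements of $P$. By Lemma 1(d), $(p,q;p,r)$ is a limit for *all* independent $p,q,r\in P$.

Take independent $p,q,r,s\in P$. Then $(p,q;p,r)$ is a limit. So is $(p,r;s,r)$, which is $(r,p;r,s)$ with its columns exchanged. Gluing along the row $(p,r)$ gives the limit $(p,q;s,r)$. It has dimension $4$, contrary to (7).

*Proof of (P3).* The set $Q$ is nonempty. By (P1) and Lemma 1(d), some automorphism over $A$ sends the first three entries of a member of $Q$ to any given independent triple from $P$. This automorphism preserves the class $P$, and hence preserves $Q$.

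*Proof of (P4).* Suppose $(X_1|X_2),(X_1|X_3)\in Q$ together have dimension $4$. By gluing, $(X_2|X_3)$ is a limit. By (P1), $X_1$ has dimension $1$ over $X_2$, so $(X_2|X_3)$ has dimension at least $3$. By (7), it lies in $Q$. The argument for rows is the same. ∎

## 6. A parallelogram law when (N) fails

This case uses none of the Zariski axioms.

By non-triviality, some element $o$ lies in the closure of a nonempty set but not in the closure of any one of its elements. Take a minimal subset whose closure contains $o$, and write it as $D\sqcup\{p,q\}$. Over $D$, the elements $o,p,q$ are pairwise independent and have dimension $2$. Choose $h\notin\operatorname{cl}(Dpq)$ and put $A=Dh$. The same statement then holds over $A$.

Again write $\langle X\rangle=\operatorname{cl}(AX)$. *Points*, *lines* and *planes* are sets of this form of dimension $1$, $2$ and $3$ over $A$.

**Lemma 7.** *If (N) fails, any two distinct coplanar lines meet in a point.*

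*Proof.* Write the lines as $\langle ab\rangle$ and $\operatorname{cl}(C)$, with $A\subseteq C$ and $a\notin\operatorname{cl}(C)$. Then $\dim(ab/C)=1$. Choose $a'b'$ and $a''b''$ so that the three pairs are $\approx_C$-equivalent and independent over $C$.

Each pair has dimension $2$ over $A$, and hence over $D$. Since (N) fails, any two pairs together have dimension at most $3$ over $D$. As $a''\notin\operatorname{cl}(Caba'b')$, it follows that
$$b''\in\operatorname{cl}(Daba'')\cap\operatorname{cl}(Da'b'a''),\qquad b''\notin\operatorname{cl}(Da'').$$
Also, $a'\notin\operatorname{cl}(Cab)$ gives $\dim(aba'b'/Dh)\ge3\ge\dim(aba'b'/D)$. Hence $h\notin\operatorname{cl}(Daba'b')$.

By (H), some automorphism fixing $Daba'b'$ sends $a''$ to $h$. It sends $b''$ to an element $c\in\langle ab\rangle\cap\langle a'b'\rangle$ outside $\operatorname{cl}(A)$. Since $ab\downarrow_C a'b'$, we have $c\in\operatorname{cl}(C)$. So $\langle c\rangle$ lies on both lines. ∎

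**Proposition 8.** *If (N) fails, there is a parallelogram law.*

*Proof.* We use the setting of Section 4 with both parameter sets equal to $Ao$. Let $P$ be the set of pairs $x=(x_1,x_2)\in M^2$ such that $o,x_1,x_2$ span three distinct points of a line. It is $Ao$-invariant, it contains $(p,q)$, and its elements have dimension $1$ over $Ao$. Independence of elements of $P$ will mean independence over $Ao$. The index $k$ ranges over $\{1,2\}$.

Let $x,y\in P$ be independent. The line $\langle x_ky_k\rangle$ misses $o$, so it contains neither $x_{3-k}$ nor $y_{3-k}$. The two lines lie in the plane $\langle oxy\rangle$. By Lemma 7 they meet in a point
$$\delta(x,y)=\langle x_1y_1\rangle\cap\langle x_2y_2\rangle,$$
which differs from all the points $\langle x_k\rangle$ and $\langle y_k\rangle$. Thus
$$\langle x_ky_k\rangle=\langle x_k,\delta(x,y)\rangle=\langle y_k,\delta(x,y)\rangle.\tag{9}$$
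Think of $\delta(x,y)$ as the direction from $x$ to $y$.

Let $Q$ consist of the matrices $(x,y;z,w)$ over $P$ in which any three entries are independent and
$$\delta(x,y)=\delta(z,w),\qquad\delta(x,z)=\delta(y,w).$$
This set is $Ao$-invariant, satisfies (P2), and is closed under transposition. By (9), $w_k\in\langle z_k,\delta(x,y)\rangle\subseteq\langle xyz\rangle$, which gives (P1).

*Proof of (P3).* Let $x,y,z$ be independent, and put $r=\delta(x,y)$ and $s=\delta(x,z)$. The planes $\Pi_k=\langle x_ky_kz_k\rangle$ miss $o$.

The line $\langle z_kr\rangle$ meets the sides of the triangle $x_ky_kz_k$ only at $z_k$ and $r$. The line $\langle y_ks\rangle$ meets them only at $y_k$ and $s$. These four points are distinct. So by Lemma 7 the two lines meet in a point $\langle w_k\rangle$ lying on no side. Consequently any three of $x_k,y_k,z_k,w_k$ span $\Pi_k$.

The elements $o,w_1,w_2$ lie in both planes $\langle ozr\rangle$ and $\langle oys\rangle$. These planes are distinct, since together they span $\langle oxyz\rangle$. Hence $o,w_1,w_2$ are collinear.

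They span distinct points. Indeed, $o\notin\Pi_k$, while $w_2\in\Pi_1$ would give $z_2\in\langle rw_2\rangle\subseteq\Pi_1$ and then $o\in\Pi_1$. Thus $w=(w_1,w_2)\in P$, and any three of $x,y,z,w$ are independent. By construction, $\delta(z,w)=r$ and $\delta(y,w)=s$.

*Proof of (P4).* By transposition it suffices to treat columns. Suppose $(x,y;x',y')$ and $(y,z;y',z')$ lie in $Q$ and together have dimension $4$ over $Ao$. Put
$$d=\delta(x,x')=\delta(y,y')=\delta(z,z').$$
By (9), both $x,y,z,d$ and $x',y',z',d$ span all six entries, so both sequences are independent over $Ao$. Again by (9), any three of $x,z,x',z'$ together with $o$ span $F=\langle oxzd\rangle$, so they are independent. It remains to show that $\delta(x,z)=\delta(x',z')$.

The points $\delta(x,y)$ and $\delta(y,z)$ are distinct, and so span a line $\ell$. The two planes $\langle x_ky_kz_k\rangle$ are distinct because they miss $o$. Both contain $\ell$ and $\delta(x,z)$, so $\delta(x,z)$ lies on $\ell$. The same argument for $x',y',z'$ puts $\delta(x',z')$ on the same line $\ell$.

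Both points also lie in $F$. But $y\notin F$, so by (9) the point $\delta(x,y)$ of $\ell$ is not in $F$. Hence $\ell$ meets $F$ in at most one point, and $\delta(x,z)=\delta(x',z')$. ∎

**Proof of the Theorem.** Proposition 6 or Proposition 8 gives a parallelogram law, and Proposition 3 gives the group. ∎
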